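\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\title{A necessary and sufficient condition for singular S-brane solutions to survive the leading string corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We determine which power-law singular S-brane solutions of type II supergravity remain low-energy solutions of classical string theory at all times, through order $\alpha'^3$. A weighted number of branes must take a critical value and, if there are four SD-branes, their orientations must obey a sign rule. These two conditions are also sufficient. The first contains the constant-dilaton condition of Mochizuki and Ikegami as a special case. The second, which we obtain by evaluating the Green--Stahn eight-derivative term, forbids solutions that their condition allows. Without SD-branes, the first condition is sufficient to all orders.
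\end{abstract}

\section{Introduction}

Time-dependent solutions of supergravity are used in cosmology on the assumption that they approximate solutions of string theory. Mochizuki and Ikegami \cite{MI} asked when this assumption can hold. They studied singular S-brane solutions whose hyperbolic space is static in the Einstein frame, and argued from T-duality that the dilaton must be constant, that is, $\sum_A\varepsilon_A\alpha_A=0$. They conjectured the same condition for other S-brane solutions and did not address sufficiency. However, dimensional reduction and T-duality do not require a static circle \cite{BHO}\cite{Roy}, and string field theory has duality symmetries that act on cosmological solutions \cite{Sen}. A restriction must therefore come from the $\alpha'$ corrections themselves.

Such corrections have been studied for D-branes \cite{HSS}, and for S-branes near their initial singularity \cite{RS}. Green and Stahn \cite{GS} gave the $\alpha'^3$ term for backgrounds with only a metric and a five-form. Paulos \cite{Paulos} showed that it vanishes on supersymmetric backgrounds, and that backgrounds preserving more than a quarter of the supersymmetry are uncorrected. A direct construction of $AdS_5\times S^5$ in string field theory has reached third order in the flux \cite{Cho}. Without supersymmetry, corrections to an ${\cal N}=2$ prepotential can lift flat directions of black hole horizons \cite{BFMS}, and a recent microscopic study suggests that the $AdS_2$ region of the non-BPS four-charge black hole on $T^6$ is destabilized \cite{KM}. These results do not decide which S-brane solutions survive.

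In this paper, we settle the question through order $\alpha'^3$ for all type II singular solutions with power-law time dependence, whether or not they have static dimensions. We show that a solution extends to the corrected theory, with corrections bounded at all times, if and only if two conditions hold. The first is $(7-p)(N_D+2N_5)=4$. Here $p+1$ is the number of isometric directions, $N_D$ counts the SD-branes, and $N_5$ counts the SNS5-branes and monopoles. The second excludes one class of four SD-branes with a non-supersymmetric orientation. For the solutions examined in \cite{MI}, the first condition is equivalent to theirs, and the second is strictly additional.

We take three properties of the string effective action from the literature and state them as (i)--(iii) below. Both conditions remain necessary at higher orders. Beyond order $\alpha'^3$, we prove sufficiency only when there are no SD-branes.

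The paper is arranged as follows. In section 2 we write the solutions in the string frame. In section 3 we reduce the corrected field equations to a single obstruction. In section 4 we evaluate it and obtain the condition.

\section{Singular spacelike solutions in the string frame}

We start from type IIA or IIB supergravity,
\begin{equation}
I_0={1\over16\pi G}\int d^{10}x\sqrt{-g}\Big[e^{-2\phi}\Big(R+4(\partial\phi)^2-{1\over12}H_3^2\Big)-\sum_k{F_k^2\over2\cdot k!}\Big],
\end{equation}
with the usual Chern--Simons terms and the usual treatment of the self-dual $F_5$. The branes lie in $n=p+1\le7$ isometric directions $x^i$, and we put $s=8-n$.

To each brane we assign a number $\ell$ and a vector $v\in\mathbb R^n$. In the following table, $I$ is the set of world-volume directions, S$w$ and S$m$ are the spacelike wave and monopole, and $\varepsilon\alpha$ is the signed dilaton coupling of \cite{MI}.
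\[
\begin{array}{l|c|l|c}
 & \ell & v & \varepsilon\alpha\\ \hline
\text{SF1} & 0 & -e_i-e_j & -1\\
\text{S}w & 0 & e_i-e_j & 0\\
\text{SD} & 1 & \frac12\sum_{i\notin I}e_i-\frac12\sum_{i\in I}e_i & 2-|I|/2\\
\text{SNS5} & 2 & \sum_{i\notin I}e_i & 1\\
\text{S}m\ (n=7) & 2 & -e_i & 0
\end{array}
\]
For branes $A=1,\dots,m$ we define
\begin{equation}
N=\sum_A\ell_A=N_D+2N_5,\qquad V=\sum_Av_A,\qquad \Delta=\sum_A\varepsilon_A\alpha_A .
\end{equation}
The power-law singular solutions of \cite{MI} are
\begin{equation}
ds^2=\sum_ih^{V_i}(Dx^i)^2+L^2h^{N/2}\big(-dr^2+r^2d\Sigma_{s+1}^2\big),\qquad e^{2\phi}\propto h^{\Delta},\label{sol}
\end{equation}
with $h=r^{-s}$ and $0<r<\infty$. Here $d\Sigma^2_{s+1}$ is the metric of the unit hyperbolic space $\mathbb H_{s+1}$, and $Dx^i$ is $dx^i$ plus the off-diagonal terms of S$w$ and S$m$.

An SD-brane carries a flux proportional to $i\,dh^{-1}\wedge dx^I$, and either orientation of $I$ gives a solution. The fluxes are imaginary, as for E-branes \cite{Hull}, so we allow complex fields throughout.

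The intersection rule \cite{Ohta}, extended to S$w$ and S$m$, is
\begin{equation}
\mu_A\cdot\mu_B=2\delta_{AB},\qquad \mu_A=\Big(v_A,{\sqrt s\over2}\ell_A\Big)\in\mathbb R^{n+1}.\label{orth}
\end{equation}
The vectors $\mu$ of all possible branes are roots of $E_{n+1}$, and (\ref{orth}) is the known statement that intersecting branes correspond to orthogonal roots \cite{EHW}.

The Einstein metric is $e^{-\phi/2}ds^2$. Its hyperbolic space is static, as required in \cite{MI}, when
\begin{equation}
s\Big(N-{\Delta\over2}\Big)=4.\label{static}
\end{equation}

For SD-branes, SNS5-branes and S$m$, T-duality along $x^i$ reverses the $i$th component of every $v_A$. It preserves $N$ and (\ref{orth}), but it need not preserve (\ref{static}). For example, the IIB solution with $n=6$ and SD-branes on $\{1,3\}$, $\{2,4\}$, $\{1,2,5,6\}$ is said in \cite{MI} to have no T-dual. Its dual along $x^3$ is the IIA solution with SD-branes on $\{1\}$, $\{2,3,4\}$, $\{1,2,3,5,6\}$. This has $N=3$ and $\Delta=3/2$, so it lies outside the class (\ref{static}).

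\section{String corrections to singular solutions}

In this section we reduce the corrected equations to one obstruction. We use two standard properties of classical type II string theory.

(i) Eliminating the massive string fields \cite{SenW} gives a local, gauge-invariant action as a power series in $\alpha'$. Its first correction is of order $\alpha'^3$. Apart from an overall $e^{-2\phi}$, the undifferentiated dilaton occurs only in the combinations $e^\phi F_k$. The action is invariant under $(-1)^{F_L}$ and, in type IIB, under world-sheet parity $\Omega$.

(ii) For fields independent of the $x^i$, the action is invariant under T-duality and under continuous $SO(n,n)$ transformations \cite{Sen}. After a local field redefinition, these act as they do in supergravity.

We consider fields with the spatial isometries of (\ref{sol}), and write
\begin{equation}
ds^2=e^{2\rho}\big(-\nu^2dt^2+d\Sigma_{s+1}^2\big)+\sum_ie^{2\beta_i}(Dx^i)^2 .
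\end{equation}

The corrections could excite fluxes that are absent from (\ref{sol}), so we deal with these first. For each $A$ there is an exact symmetry that multiplies the flux of type $\mu$ by $(-1)^{\mu\cdot\mu_A}$. For an SD-brane with $I=\emptyset$ it is $\Omega(-1)^{F_L}$. For an S$w$ it is the reflection of its two directions, and for a IIA SNS5-brane it is the reflection of its six directions. The other cases are T-duals of these. All these symmetries fix (\ref{sol}), so the odd fields may be set to zero.

Every remaining extra flux has $\mu\cdot\mu_A=0$ for all $A$. It has no Chern--Simons coupling to the branes, because $\mu\pm\mu_A$ is not a root. We give zero conserved charge to these fluxes and to the potentials proportional to the volume form of $\mathbb H_{s+1}$. Their equations then fix their field strengths, order by order, as local expressions of order $\alpha'^3$. We eliminate the fluxes of the branes in the same way, in favour of their conserved charges $iq_A$.

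Convenient variables for the remaining fields are
\begin{gather}
\varphi=\Big(\beta_1,\dots,\beta_n,{2\phi-\sum_i\beta_i\over\sqrt s}\Big),\qquad w=s\rho+\sum_i\beta_i-2\phi,\\
y_A=\ln q_A-w-\mu_A\cdot\varphi .
\end{gather}
The field strength of brane $A$ in the comoving orthonormal frame is $ie^{y_A-\rho}$ at leading order, with a factor $e^\phi$ included for R-R fields. We also have
\begin{equation}
\rho={w\over s}+\omega\cdot\varphi,\qquad \omega=\Big(0,\dots,0,{1\over\sqrt s}\Big),\qquad\omega\cdot\mu_A={\ell_A\over2}.\label{rho}
\end{equation}
The reduced Lagrangian is
\begin{equation}
{\cal L}=e^w\Big[{1\over\nu}\Big(\dot\varphi^2-{s+1\over s}\dot w^2\Big)+\nu\Big({1\over2}\sum_Ae^{2y_A}-s(s+1)\Big)+\nu\sum_{j\ge3}\kappa^jf_j\Big],\label{lag}
\end{equation}
where $\kappa=\alpha'e^{-2\rho}$. By (i) and dimensional analysis, each $f_j$ is a polynomial in the $e^{y_A}$ and in the derivatives of $w$ and $\varphi$ taken with $\nu^{-1}\partial_t$.

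In the gauge $\nu=1$, the equations of $\varphi$ and $\nu$ are
\begin{align}
\ddot\varphi+\dot w\dot\varphi+{1\over2}\sum_A\mu_Ae^{2y_A}&=J,\label{eom}\\
{s+1\over s}(\dot w^2-s^2)-\dot\varphi^2+{1\over2}\sum_Ae^{2y_A}&=J_0,\label{con}
\end{align}
where $J$ and $J_0$ come from the $f_j$ and are of order $\kappa^3$. The equation of $w$ follows from these by reparametrization invariance, since $\dot w\neq0$. The solution (\ref{sol}) is
\begin{equation}
t=\ln r,\qquad \dot w=e^{y_A}=s,\qquad\dot\varphi=-{s\over2}\sum_A\mu_A,\qquad\dot\rho=1-{sN\over4}.\label{zero}
\end{equation}

On a finite time interval, (\ref{eom}) and (\ref{con}) can always be integrated order by order. A restriction arises only if the approximation is to hold at all times. We therefore define a \emph{uniform lift} of (\ref{sol}) as a formal solution of the corrected equations with the following properties. It has the same spatial isometries and equals (\ref{sol}) up to $O(\alpha'^3)$. In addition, $e^{-\rho}$, the expansion rates, the dilaton gradient and all field strengths in the comoving orthonormal frame are bounded on $-\infty<t<\infty$, together with their derivatives, at every order considered. The zeroth order is included. This notion is unaffected by local field redefinitions.

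By (\ref{zero}), a uniform lift requires
\begin{equation}
sN=4.\label{level}
\end{equation}
In the class (\ref{static}), this is equivalent to $\Delta=0$. If it fails there, the scalar $\alpha'(\partial\phi)^2$ diverges at one end of time. In general, our definition refers to the given time slicing. For example, it excludes a single S$m$, which is flat space with collapsing slices and is T-dual to a singular smeared SNS5-brane. We assume (\ref{level}) from now on.

We look for a lift in which $\lambda=\dot w$, $\xi=\dot\varphi$, $y_A$ and $\rho$ are constant. The condition $\dot y_A=0$ reads $\mu_A\cdot\xi=-\lambda$. Let $\perp$ denote the projection orthogonal to all the $\mu_A$. Then (\ref{eom}) and (\ref{con}) become
\begin{equation}
\begin{gathered}
e^{2y_A}=\lambda^2+\mu_A\cdot J,\qquad \xi=-{\lambda\over2}\sum_A\mu_A+{J_\perp\over\lambda},\\
{s+1\over s}(\lambda^2-s^2)=J_0+{J_\perp^2\over\lambda^2}-{1\over2}\sum_A\mu_A\cdot J .
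\end{gathered}\label{fix}
\end{equation}
Iteration from (\ref{zero}) gives a unique solution as a power series in $\kappa$.

The only equation left is $\dot\rho=0$. From (\ref{rho}), (\ref{level}) and (\ref{fix}),
\begin{equation}
\lambda\dot\rho=\omega_\perp\cdot J\equiv{\cal B}(\kappa)={\cal B}_3\kappa^3+\cdots .
\end{equation}
Thus a uniform lift exists through any order through which ${\cal B}$ vanishes. The vector $\omega_\perp$ satisfies
\begin{equation}
\omega_\perp=\omega-{1\over4}\sum_A\ell_A\mu_A,\qquad\omega_\perp^2={1\over8}\sum_A\ell_A(2-\ell_A)={N_D\over8}.\label{perp}
\end{equation}
If there are no SD-branes, then $\omega_\perp=0$ and a uniform lift exists to all orders. This agrees with the known exactness of the static counterparts \cite{CT}.

Conversely, ${\cal B}_3=0$ is necessary for any uniform lift, stationary or not. The fields that we discarded enter the supergravity equation of $\varphi$ only quadratically, so they cannot contribute at order $\alpha'^3$. At that order, the $\omega_\perp$ component of (\ref{eom}) gives
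\begin{equation}
\omega_\perp\cdot\varphi={{\cal B}_3\kappa^3\over s}\,t+c_1+c_2e^{-st}.
\end{equation}
On the other hand, $\omega_\perp\cdot\varphi=\rho+\frac14\sum_A\ell_Ay_A+\text{const}$, which is bounded in a uniform lift. Hence ${\cal B}_3=0$.

Finally, we show that SF1-branes and S$w$'s play no role. We call the solution obtained by deleting them the \emph{core}. The argument uses the duality that shifts a harmonic function by a constant \cite{CLLPST}; a related argument for waves is given in \cite{KP}.

Let $\ell_A=0$, and restore the potential $i\chi$ of this brane. Up to a factor $i$, the fields $\zeta_\pm=\chi\pm e^{-\mu_A\cdot\varphi}$ are a modulus of a two-torus and its conjugate. It is the K\"ahler modulus for SF1 and the complex structure for S$w$. By (ii), the action is invariant under a common M\"obius transformation of $\zeta_\pm$, which acts on no other field that we have kept.

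Put $\zeta_-=0$ and $\zeta_+=2/h_A(t)$ with $h_A$ arbitrary; the solution (\ref{sol}) has $h_A=h$. The transformations that preserve $\zeta_-=0$ are $h_A\to ch_A+c'$. They leave the equations of all other fields unchanged. Taking $c'=1$ and $c\to0$, we see that those equations are the same as for $h_A=1$. In particular, ${\cal B}_3$ equals its value for the core.

The variations $E_+=\delta I/\delta h_A$ and $E_-=\delta I/\delta\zeta_-$ of the full action obey
\begin{equation}
E_+[h_A]=c\,E_+[1+ch_A],\qquad E_-[h_A]=c^{-1}E_-[1+ch_A].
\end{equation}
The limit $c\to0$ shows that $E_+=0$, and that $E_-$ is linear in $h_A$ and vanishes on constants. Since $h_A=1$ solves both equations identically, the solution of (\ref{fix}) for the core has $\mu_A\cdot\xi=0$.

On a stationary lift of the core, $E_-=0$ is the equation $\ddot h_A+s\dot h_A+O(\kappa^3)=0$ with constant coefficients. Its simple root $-s$ persists to all orders, so it has an exponential solution, whose field strength is constant. Repeating this for each brane with $\ell_A=0$, we obtain a uniform lift of the whole solution through any order through which ${\cal B}$ vanishes for the core.

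\section{A necessary and sufficient condition for brane solutions}

In this section we evaluate ${\cal B}_3$ for every core that contains an SD-brane. We first list these cores up to T-duality. By (\ref{orth}), two SD-branes are compatible when the symmetric difference $I\triangle I'$ has four elements. We abbreviate $\{1,2,3,4\}$ as $1234$.

For $s=4$ there is one SD-brane. We can take $I=1234$, and the geometry is $dS_5\times\mathbb H_5$. For $s=2$ there are two. We can take $1234$ and $1256$, and the geometry is $dS_3\times\mathbb H_3\times\mathbb R^4$.

For $s=1$ there may be two SD-branes and one brane with $\ell=2$. We dualize the latter to an S$m$ along $x^7$. By (\ref{orth}) neither SD-brane contains this direction, and we can again take $1234$ and $1256$. The monopole metric with $h=1/r$ is flat, so over $\mathbb C$ this core is locally the preceding one.

The last possibility is $s=1$ with four SD-branes. We dualize so that $I_1=\emptyset$. The other three sets have four elements each and meet pairwise in two. Their union has at most seven elements, so their common intersection has zero or one element. This number fixes them up to relabelling.

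Both configurations occur in the family ${\cal C}$ consisting of $\emptyset$ and the complements of the seven lines of the Fano plane. This family is a group $\mathbb Z_2^3$ under $\triangle$. We may thus assume $I_A\in{\cal C}$, and we call the other four elements $K_1,\dots,K_4$. T-duality along all the directions of any one $K_k$ turns the other seven elements of ${\cal C}$ into SD3-branes.

We call the core \emph{even} if $I_1\triangle I_2\triangle I_3\triangle I_4=\emptyset$, and \emph{odd} otherwise. The even core consists of SD3-branes on
\begin{equation}
1357,\qquad1467,\qquad2367,\qquad2457,\label{even}
\end{equation}
and its metric is that of $dS_2\times\mathbb H_2\times\mathbb R^6$:
\begin{equation}
ds^2=L^2\big(-dt^2+e^{2t}dx^7dx^7+d\Sigma_2^2\big)+\sum_{i=1}^6dx^idx^i .\label{evenmetric}
\end{equation}
Let $\Gamma_I$ be the product of gamma matrices ordered by the orientation of $I$. The even core has two versions, distinguished by
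\begin{equation}
\Pi\equiv\Gamma_{I_1}\Gamma_{I_2}\Gamma_{I_3}\Gamma_{I_4}=\pm1 .
\end{equation}

Every core with an SD-brane is therefore T-dual to a IIB background with only a metric, a five-form and a constant dilaton. Our third input applies to such backgrounds.

(iii) In this sector, the $\alpha'^3$ term of the action is a nonzero multiple of $\int\sqrt{-g}\,e^{-2\phi}\,{\cal I}$, where
\begin{equation}
{\cal I}=\int d^{16}\theta\,{\cal P}^4,\qquad{\cal P}=(\theta\Gamma^{MNP}\theta)(\theta\Gamma_P{\cal R}_{MN}\theta),\qquad{\cal R}_{MN}=[{\cal D}_M,{\cal D}_N].\label{GS}
\end{equation}
Here $\theta$ is an anticommuting chiral spinor, ${\cal D}_M=\nabla_M+{\sf F}\Gamma_M$ is the supercovariant derivative, and ${\sf F}$ is the symmetric bispinor proportional to $e^\phi F_5$. In $\Lambda^4{\bf16}={\bf770}\oplus{\bf1050}$, the ${\bf770}$ part of ${\cal P}$ is the Weyl tensor, and the $\nabla F_5$ and $F_5^2$ terms lie in the ${\bf1050}$. On any supergravity solution in this sector, and for any spinor $\epsilon$,
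\begin{equation}
\epsilon\cdot\partial_\theta{\cal P}\propto(\theta\Gamma^{MNP}\theta)(\theta\Gamma_P{\cal R}_{MN}\epsilon).\label{der}
\end{equation}

This term was proposed on grounds of supersymmetry in section 2.1 of \cite{GS}, derived in superspace in \cite{Raj}, and expanded in tensors in \cite{Paulos}. By (i), ${\sf F}$ and $-{\sf F}$ must give the same field equations in (\ref{GS}); the form in \cite{Paulos} is the sum of the two. We need this freedom only for the odd core.

By (\ref{der}), ${\cal P}$ does not depend on the component of $\theta$ along a Killing spinor, so ${\cal I}=0$ if one exists \cite{Paulos}. For our SD3 cores, the standard Killing spinors are
\begin{equation}
\epsilon=h^{-N_D/8}\epsilon_0,\qquad\Gamma_{I_A}\epsilon_0=\epsilon_0\quad\text{for every SD3-brane},\label{kill}
\end{equation}
with $\epsilon_0$ constant in a Cartesian frame of the transverse space. They exist for one or two SD3-branes, and for the even core with $\Pi=1$.

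All these cores except the odd one are locally symmetric spaces with parallel $F_5$. Consider the variation $\delta\varphi=\eta(t)\omega_\perp$, which defines ${\cal B}_3$. By (\ref{perp}), it rescales both curved factors by a common function and shifts the dilaton. It leaves the flat factor and $F_5$ unchanged.

Since all background tensors are parallel, every first-order term that contains a derivative of $\eta$ is a total derivative. This includes the terms with $\partial\phi$, which (\ref{GS}) does not give. A constant $\eta$ multiplies the $\kappa^3$ term of (\ref{lag}) by $\exp(-6\eta\,\omega_\perp^2)$. Hence, for these cores, ${\cal B}_3$ is a nonzero multiple of ${\cal I}$, and it vanishes in the supersymmetric cases.

\medskip
We next compute ${\cal I}$ for the even core with $\Pi=-1$. Under $SO(4)\times SO(6)$, we split $\theta$ into a doublet $(a,b)$ of vectors in the ${\bf4}$ and a doublet $(c,d)$ of vectors in the $\bar{\bf4}$. We write $(ac)=\sum_ia^ic_i$, and similarly for the other pairs.

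Let $u$ run over the six 't~Hooft matrices, with $\sigma_u=+1$ for the self-dual ones and $-1$ for the others. They obey
\begin{equation}
\sum_uu_{ij}u_{kl}=2(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}),\qquad\sum_u\sigma_uu_{ij}u_{kl}=2\epsilon_{ijkl}.\label{comp}
\end{equation}
As the ten chiral gamma matrices, we take the Hessians of the quadratic forms
\[
(ac),\quad(ad),\quad(bc),\quad(bd),\quad aub+\sigma_u\,cud
\]
in commuting variables, and label them $ac,ad,bc,bd,u$. The identity $(\theta\Gamma^M\theta)(\theta\Gamma_M\theta)=0$ for commuting $\theta$ fixes the metric, up to scale, as
\[
g_{ac,bd}=2,\qquad g_{ad,bc}=-2,\qquad g_{uu}=-\sigma_u .
\]

The five-form is invariant under the rotations of both curved planes. As a bilinear form on dual spinors $f=(f_a,f_b,f_c,f_d)$, it therefore reads
\[
f\,{\sf F}f'=f_aZf'_b+f_bZf'_a+f_c\bar Zf'_d+f_d\bar Zf'_c ,
\]
where $Z$ and $\bar Z$ are symmetric $4\times4$ matrices.

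To find them, write ${\sf F}={\sf F}_1(1+\sum_{A=2}^4\Gamma_{I_1}\Gamma_{I_A})$, where ${\sf F}_1$ is the flux of the first brane. The three terms in the sum are $\pm\Gamma_{3456}$, $\pm\Gamma_{1256}$ and $\pm\Gamma_{1234}$. They are diagonal on the ${\bf4}$, and their product is $\Pi$. The bracket thus has eigenvalues $(4,0,0,0)$ for $\Pi=1$ and $(2,2,2,-2)$ for $\Pi=-1$.

The flux ${\sf F}_1$ is invariant under these three rotations, so its two matrices are diagonal. Their product is proportional to the identity because $\Gamma_{135}^2=-1$. With a common normalization, $W=\bar ZZ$ is therefore
\begin{equation}
W={\rm diag}(4,0,0,0)\quad(\Pi=1),\qquad W={\bf1}\quad(\Pi=-1).
\end{equation}
In the first case $Z$ and $\bar Z$ have rank one. In the second, an $SL(4,\mathbb C)$ transformation gives $Z=z{\bf1}$ and $\bar Z=z^{-1}{\bf1}$. The stress tensor along $\mathbb R^6$ is then proportional to ${\rm tr}({\sf F}\Gamma^u{\sf F}\Gamma^u)=-8(z^2+z^{-2})$. It must vanish, so $z^2=\pm i$.

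Symmetry fixes the form of ${\cal P}$. The Riemann tensor of (\ref{evenmetric}) is the weight-zero component of a $({\bf3},{\bf3};{\bf1})$. This representation occurs once in $\Lambda^4{\bf16}$, where its weight-zero component is
\[
X=(ac)(bd)+(ad)(bc).
\]
The ${\bf1050}$ occurs once in ${\rm Sym}^2{\bf126}={\bf54}\oplus{\bf1050}\oplus{\bf2772}\oplus{\bf4125}$, so the $F_5^2$ term is unique up to scale. Thus
\begin{equation}
{\cal P}=k_1X+{k_2\over2}Y_{MN}Y^{MN},\qquad Y^{MN}=(\Gamma^M\theta)\,{\sf F}\,(\Gamma^N\theta).\label{Pform}
\end{equation}
The constants are the same for both signs of $\Pi$. We have $k_1\neq0$, because the ten-dimensional Weyl tensor of (\ref{evenmetric}) does not vanish.

From here on, $a,b,c,d$ anticommute. With $S=a\bar Zb$, $T=cZd$ and $M_u^\pm=uZ\pm\sigma_u\bar Zu$, the nonzero components of $Y$ are
\begin{gather*}
Y^{ac,bd}=S+T,\qquad Y^{ad,bc}=S-T,\\
Y^{ac,u}=-aM_u^+c,\quad Y^{ad,u}=-aM_u^-d,\quad Y^{bc,u}=bM_u^-c,\quad Y^{bd,u}=bM_u^+d,\\
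Y^{uu'}=a(uZu'-u'Zu)b+\sigma_u\sigma_{u'}\,c(u\bar Zu'-u'\bar Zu)d .
\end{gather*}
Define
\[
X_W=(aWc)(bd)+(ac)(bWd)+(aWd)(bc)+(ad)(bWc).
\]

The first line of components contributes $-8(S^2+T^2)$ to $\frac12Y_{MN}Y^{MN}$. By (\ref{comp}), the second contributes
\[
4\sum_u\sigma_u\big[(aM_u^+c)(bM_u^+d)-(aM_u^-d)(bM_u^-c)\big]=8X_W .
\]
Its $ZZ$ and $\bar Z\bar Z$ terms cancel, because $\epsilon_{ijkl}$ is a symmetric function of four anticommuting vectors. The third contributes
\[
{1\over2}\sum_{u,u'}\sigma_u\sigma_{u'}(Y^{uu'})^2=8(X_W-X\,{\rm tr}W)+U,
\]
where $U$ collects the $ZZ$ and $\bar Z\bar Z$ terms.

For matrices of rank one, $S^2=T^2=0$, and $U=0$ because $\epsilon_{i1k1}=0$. For scalar matrices, the commutators of the $u$'s and $\sum_u(aub)^2=2(ab)^2$ give $U=8z^2(ab)^2+8z^{-2}(cd)^2$.

Let $X'$ be $X$ with the first components of $a,b,c,d$ set to zero. Then $X_W=4(X-X')$ for $\Pi=1$, and $X_W=2X$ for $\Pi=-1$. Adding the three contributions, we find
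\begin{equation}
{1\over2}Y_{MN}Y^{MN}=\begin{cases}32X-64X'&(\Pi=1),\\[2pt] 16z^2\big[(ab)^2-(cd)^2\big]&(\Pi=-1).\end{cases}
\end{equation}

For $\Pi=1$, the Killing spinors (\ref{kill}) lie in the image of ${\sf F}$, which is spanned by the first components. Since ${\cal P}$ cannot depend on them, $k_1=-32k_2$.

For $\Pi=-1$, we multiply $a,b$ by $\gamma$ and $c,d$ by $\gamma^{-1}$, where $\gamma^4=z^2$. This preserves $X$ and the measure, and (\ref{Pform}) becomes
\begin{equation}
{\cal P}={k_1\over2}\big[2X+(ab)^2+(cd)^2\big].
\end{equation}

It remains to integrate. For sources $j_{ab},\dots,j_{cd}$, the Gaussian integral factorizes into four Pfaffians:
\[
\int d^{16}\theta\,\exp\big[j_{ab}(ab)+\dots+j_{cd}(cd)\big]=(j_{ab}j_{cd}-j_{ac}j_{bd}+j_{ad}j_{bc})^4 .
\]
Only equal powers of $(ab)$ and $(cd)$ contribute. For even $l$, comparing coefficients gives
\[
\int d^{16}\theta\,[(ab)(cd)]^{4-l}X^l=24\,l!\,(4-l)!.
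\]
The contributing terms of $[2X+(ab)^2+(cd)^2]^4$ are $16X^4$, $48X^2(ab)^2(cd)^2$ and $6(ab)^4(cd)^4$. Therefore
\begin{equation}
{\cal I}=\Big({k_1\over2}\Big)^4(16\cdot576+48\cdot96+6\cdot576)=1080\,k_1^4\neq0.\label{nonzero}
\end{equation}
The even core with $\Pi=-1$ has no uniform lift.

\medskip
We turn to the odd core. It is not a symmetric space, and it has too little supersymmetry for the non-renormalization result of \cite{Paulos} to apply.

Let $\gamma_1,\dots,\gamma_4$ be the roots of SD-branes on $K_1,\dots,K_4$. Together with the $\mu_A$, they form an orthogonal basis of $\mathbb R^8$, so $\omega_\perp=\frac14\sum_j\gamma_j$. It suffices to show that each $\gamma_j\cdot J$ vanishes at order $\kappa^3$. We fix $j$ and dualize along some $K_k$ with $k\neq j$, so that $\gamma_j$ and all the $\mu_A$ describe SD3-branes.

The $I_A$ are now four distinct nonzero elements of $\mathbb Z_2^3$ with nonzero sum. They obey exactly one relation, which involves three of them. The product of the corresponding three $\Gamma_{I_A}$ is $\pm1$, and we make it $+1$ by reversing $F_5$ if necessary. Then (\ref{kill}) has two solutions $\epsilon_1,\epsilon_2$. They are proportional to $e^{t/2}$ and form a doublet under the isometries of $\mathbb H_2$.

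The variation $\delta\varphi=\eta(t)\gamma_j$ leaves $\phi$ constant, so (\ref{GS}) applies. The order $\kappa^3$ Lagrangian changes by $e^tQ(\partial_t)\eta$ for some polynomial $Q$, and integration by parts gives $\gamma_j\cdot J\propto Q(-1)$. We therefore need only the change for $\eta\propto e^{-t}$, which solves the linearized supergravity equations.

Since ${\cal I}=0$ on the background, this change is proportional to $\int d^{16}\theta\,{\cal P}^3\delta{\cal P}$. The background ${\cal P}$ lacks the components of $\theta$ along $\epsilon_1$ and $\epsilon_2$. The integral thus vanishes if
\begin{equation}
(\epsilon_1\cdot\partial_\theta)(\epsilon_2\cdot\partial_\theta)\,\delta{\cal P}=0.\label{need}
\end{equation}

We prove (\ref{need}), keeping the frame components of $\epsilon_{1,2}$ fixed under the variation. On shell, ${\cal R}_{MN}\epsilon_2$ is gamma-traceless and lies in the ${\bf560}$. The product ${\bf16}\otimes{\bf560}$ contains $\Lambda^2{\bf16}={\bf120}$ once. By (\ref{der}), the left side of (\ref{need}) is therefore proportional to $(\theta\Gamma^{MNP}\theta)G_{MNP}$, where
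\[
G_{MNP}=\epsilon_1\Gamma_{[P}{\cal R}_{MN]}\epsilon_2-(1\leftrightarrow2).
\]

To first order in $\eta$, we have $G\propto dB$ with
\[
B_{MN}=\epsilon_1\Gamma_{[M}{\cal D}_{N]}\epsilon_2-(1\leftrightarrow2).
\]
Indeed, the terms in $dB$ with two factors ${\cal D}\epsilon$ are of second order. The terms with an explicit ${\sf F}$ contain $\Gamma_P{\sf F}\Gamma_M+\Gamma_M{\sf F}\Gamma_P$, which vanishes on antisymmetrization.

The two-form $B$ is invariant under translations of the $x^i$ and under the isometries of $\mathbb H_2$. It is also invariant under the reflection of the directions in any element of ${\cal C}$, which acts on $\epsilon_{1,2}$ by a common sign. Every $dx^i$ and every $dx^i\wedge dx^{i'}$ is odd under one of these reflections. Hence $B$ is a function of $t$ times the volume form of $\mathbb H_2$.

That function is proportional to $e^{t/2}e^{t/2}\eta$, which is constant. Thus $dB=0$, and (\ref{need}) holds. We conclude that ${\cal B}_3=0$ for the odd core, whatever its orientations.

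\medskip
This completes the list. Given (i)--(iii), \emph{a singular solution (\ref{sol}) has a uniform lift through order $\alpha'^3$ if and only if}
\begin{equation}
(7-p)(N_D+2N_5)=4\label{final1}
\end{equation}
\emph{and, when $N_D=4$,}
\begin{equation}
\Gamma_{I_1}\Gamma_{I_2}\Gamma_{I_3}\Gamma_{I_4}\neq-1\label{final2}
\end{equation}
\emph{in a T-duality frame in which the four SD-branes are SD3-branes. If $N_D=0$, then (\ref{final1}) gives a uniform lift to all orders.}

In the class (\ref{static}), condition (\ref{final1}) is $\sum_A\varepsilon_A\alpha_A=0$, so the condition of \cite{MI} is indeed necessary there. It is not sufficient. The four SD3-branes (\ref{even}), each oriented in increasing order, satisfy (\ref{static}) and have a constant dilaton and six static flat dimensions. However, $\Gamma_{1357}\Gamma_{1467}=\Gamma_{3456}$ and $\Gamma_{2367}\Gamma_{2457}=-\Gamma_{3456}$, so they violate (\ref{final2}).

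Outside that class, a constant dilaton is not necessary in the classical theory. A single SNS5-brane with $p=5$ has $\Delta=1$ and lifts to all orders. If the string coupling is also required to stay small at all times, then $\Delta=0$ must be added to (\ref{final1}) and (\ref{final2}).

The value (\ref{nonzero}) does not depend on the real form of the background. It therefore also applies to the real $AdS_2\times S^2\times T^6$ horizon of the non-BPS black hole made of four stacks of D3-branes. That horizon has a dilaton tadpole at order $\alpha'^3$, in line with the instability expected in \cite{KM}.

For solutions with SD-branes, we have not proved sufficiency beyond order $\alpha'^3$. By section 3, it follows whenever the core is exact for every large radius, as has been argued for $AdS_5\times S^5$ \cite{KR} and $AdS_3\times S^3$ \cite{BVW}. Those arguments would cover all solutions with $N_D\le2$. What remains is to decide whether the single series ${\cal B}(\kappa)$ vanishes for the two allowed cores with $N_D=4$.

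\end{document}
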